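\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\J{\mathcal{J}}
\def\H{\mathcal{H}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\K{\mathcal{K}}
\def\hp{\widehat\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\Argmin{\mathop{\rm Arg\,min}}

\title{\sf Splitting without surjectivity: generic convergence to local minimizers\\ in nonconvex composite optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of $h(x)+P(F(x)+b)$, where $h$ and $F$ are smooth and $P$ is a proper closed function with a computable proximal mapping. For such a general $P$, the global theory of the alternating direction method of multipliers (ADMM) with a constant penalty requires the Jacobian of $F$ to be surjective. We remove this requirement. Suppose that the data are semi-algebraic, or more generally definable in an o-minimal structure, and satisfy a coercivity condition. We prove that for almost every $b$, the proximal ADMM with a large constant penalty and a smaller constant dual step-size converges from a feasible starting point to a stationary point, and reaches accuracy $\epsilon$ within $O(\epsilon^{-2})$ iterations. If $h$ is also tilted by a generic linear function, then the convergence is linear, and for almost every starting point and dual step-size the limit is a local minimizer. No convexity, prox-regularity or continuity is asked of $P$. The proofs rest on a new Lipschitz estimate for multipliers, which holds for almost every $b$ and takes the place of surjectivity. Two examples show that neither the smaller dual step-size nor the exceptional set of $b$ can be dispensed with.
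\end{abstract}

\section{Introduction}

This paper concerns the composite problem
\begin{equation}\label{P1}
\min_x\ f(x):=h(x)+P(F(x)+b),
\end{equation}
where $h:\R^n\to\R$ and $F:\R^n\to\R^m$ are twice continuously differentiable, $b\in\R^m$, and $P$ is a proper closed function that is accessed through its proximal mappings. Typical choices of $P$ are the $\ell_0$ and $\ell_{1/2}$ penalties, the rank, and the indicator functions of sparse vectors, low rank matrices and complementarity sets. Very often $m>n$, so that the Jacobian of $F$ cannot be surjective. This happens in robust regression, where $F(x)+b$ is the vector of residuals. It also happens when a model has several nonsmooth terms and each is given its own block of $F$.

For a linear map $F=\M$, Li and Pong \cite{LP} proved that cluster points of the alternating direction method of multipliers (ADMM) are stationary once the penalty parameter is large, and that the whole sequence converges for semi-algebraic data. They assumed that $\M$ is surjective. This allows the change in the multiplier to be bounded by the change in the primal variable, an idea that they credit to Ames and Hong. They also exhibited a cycle for an injective $\M$, and proposed the search for convergent splitting methods in that case as a research problem. Surjectivity, or a range condition playing the same role, is retained in the subsequent theory \cite{HLR,WYZ,TP,BN}, including its extension to nonlinear $F$ \cite{BST18}.

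Two main routes around this assumption are known. One lets the penalty grow without bound, or ties it to the target accuracy \cite{JLMZ,LPT,BW,DJKM,HT}. For instance, this gives $O(\epsilon^{-3})$ iterations when $P$ is weakly convex and Lipschitz \cite{BW}. The other keeps the penalty bounded but restricts the nonsmooth term. Zhang and Luo \cite{ZL} obtained $O(\epsilon^{-2})$ iterations for polyhedral constraints by combining a small dual step with primal smoothing; see \cite{ZPL} for convex constraints and \cite{SDH} for a Riemannian ADMM with this complexity. Local convergence of the ADMM for a convex polyhedral $P$ is proved in \cite{XYL}. Splitting in the absence of smoothness and weak convexity is also studied in \cite{AS}. To our knowledge, no method with constant parameters was known to converge globally for a general nonconvex $P$ without surjectivity. Moreover, the general theory of convergence of proximal methods to local minimizers assumes weak convexity \cite{DD}, which fails for every choice of $P$ listed above.

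We address both questions for definable data, and in particular for semi-algebraic data. The only change we make to the proximal ADMM is to use a dual step-size $\alpha$ smaller than the penalty $\beta$. Our results are the following.
\begin{itemize}
\item First, we introduce a substitute for surjectivity. It asks that a subgradient of $P$ be a Lipschitz function of the primal variables and of its image under the adjoint Jacobian. We prove that it holds for almost every $b$, whatever $P$ and $F$ are (Theorem~\ref{thm:generic}). For the standard choices of $P$, it follows from a linear independence or transversality condition (Example~\ref{ex:check}).
\item Second, under this condition we show that the iterates are bounded and that an $\epsilon$-stationary point is found in $O(\epsilon^{-2})$ iterations (Theorem~\ref{thm:main}). For definable data the whole sequence converges (Theorem~\ref{thm:whole}). It suffices to take $\beta$ large and $\alpha=\sqrt\beta$.
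\item Third, if a generic linear term is added to $h$, then the convergence is linear. For almost every starting point and dual step-size, the limit is a local minimizer with quadratic growth (Theorem~\ref{thm:min}).
\item Finally, we show that both qualifications are needed. With $\alpha=\beta$, the method has an attracting cycle for all large $\beta$ on an open set of two-dimensional sparse least squares problems (Example~\ref{ex:cycle}). For an exceptional $b$, it can fail to converge for all $\alpha$ and $\beta$ (Example~\ref{ex:nob}).
\end{itemize}

Several ideas come from earlier work. Small dual steps were used in \cite{HL,ZL}. Our merit function is a nonsmooth relative of the exact augmented Lagrangians of \cite{DG}. Theorem~\ref{thm:generic} was suggested by Mostowski's Lipschitz stratifications \cite{Mos}, and its proof is in the style of the existence proof for Verdier stratifications \cite{Loi}; neither result is used. Generic constraint qualifications appear in \cite{BHP,DIL}. The Sard argument in Theorem~\ref{thm:min} follows \cite{DIL}, and the passage from instability to almost sure avoidance follows \cite{Lee,DD}.

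Section~\ref{sec:pre} collects preliminaries. The multiplier estimate is proved in Section~\ref{sec:reg} and applied to the ADMM in Section~\ref{sec:admm}. Section~\ref{sec:con} lists some open questions.

\section{Notation and preliminaries}\label{sec:pre}

We write $\J(x)$ for the Jacobian of $F$ at $x$, and $\J(x)^*$ for its adjoint. A null set is a set of Lebesgue measure zero. The regular subdifferential $\hp P(y)$ at $y\in{\rm dom}\,P$ consists of all $v$ with $P(y')\ge P(y)+\la v,y'-y\ra+o(\|y'-y\|)$. Suppose that $t\mapsto y(t)$ and $t\mapsto P(y(t))$ are differentiable on an open interval. Applying the definition on both sides of $t$ gives
\begin{equation}\label{chain}
\frac{d}{dt}P(y(t))=\la v,\dot y(t)\ra\qquad\mbox{for all }v\in\hp P(y(t)).
\end{equation}
We call $(x,y,v)$ an \emph{$\epsilon$-KKT triple} if
\[
v\in\hp P(y),\qquad \|\nabla h(x)+\J(x)^*v\|\le\epsilon,\qquad \|F(x)+b-y\|\le\epsilon,
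\]
and a \emph{KKT triple} if this holds with $\epsilon=0$. In the latter case $0\in\hp f(x)$, so $x$ is also stationary in the weaker sense of the limiting subdifferential used in \cite{LP}.

Throughout, \emph{definable} refers to a fixed o-minimal structure on the real field. The reader may take it to mean semi-algebraic. We use the following standard facts; see \cite{vdDM} for the first three.
\begin{enumerate}[{\rm (D1)}]
\item Sets described by first-order formulas in definable sets are definable. From a definable family of nonempty sets, one can select points definably.
\item A definable subset of $\R^k$ either has an interior point, or has dimension less than $k$ and is null. Definable maps do not raise dimension. A nonempty definable $S$ satisfies $\dim({\rm cl}\,S\setminus S)<\dim S$, and is finite if it is discrete.
\item The domain of a definable map can be partitioned into finitely many definable $C^2$ manifolds on each of which the map is $C^2$. A definable function on $(0,1)$ is, near $0$, continuous and either constant or strictly monotone.
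\item (Kurdyka--{\L}ojasiewicz inequality; \cite{BDLS,ABRS} and \cite[Lemma~6]{BST14}.) Let $\K$ be proper, closed and definable, and equal to a finite constant $k^*$ on a compact set $Z$. Then there are $\eta>0$ and a continuous concave $\varphi:[0,\eta)\to\R_+$, which is $C^1$ with $\varphi'>0$ on $(0,\eta)$, such that $\varphi'(\K(\zeta)-k^*)\|w\|\ge1$ whenever $\zeta$ is near $Z$, $k^*<\K(\zeta)<k^*+\eta$ and $w\in\hp\K(\zeta)$.
\end{enumerate}

A \emph{box} is a set $(0,\epsilon_0)\times U$, where $\epsilon_0>0$ and $U\subseteq\R^m$ is an open ball. Suppose that a definable set contains a segment $(0,\epsilon(b))\times\{b\}$ for each $b$ in a nonempty open set. Then it contains a box, because $\epsilon(b)>0$ can be chosen definably and is then continuous on some ball. It follows from (D2) that if a box is partitioned into finitely many definable sets, then one of them contains a box.

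\begin{lemma}\label{lem:der}
Let $\chi$ be a definable map on a box such that $\chi(\cdot,b)$ is bounded for each $b$, and put $\chi_0(b)=\lim_{\epsilon\downarrow0}\chi(\epsilon,b)$. Then there is a smaller box $(0,\epsilon_1)\times U$ on which $\chi$ is $C^1$, such that $\chi_0$ is $C^1$ on $U$ and
\[
\lim_{\epsilon\downarrow0}D_b\chi(\epsilon,b)=D\chi_0(b)\qquad\mbox{for almost every }b\in U.
\]
\end{lemma}
\begin{proof}
The limit $\chi_0$ exists by (D3) and is definable. Shrink the box so that $\chi$ and $\chi_0$ are $C^1$. After subtracting $\chi_0$, we may assume that $\chi_0=0$. Shrink the box again so that each $\partial\chi_i/\partial b_j$ has constant sign on it. The integral of $|\partial\chi_i/\partial b_j(\epsilon,\cdot)|$ over a closed segment in $U$ parallel to the $j$th axis is then the absolute difference of the values of $\chi_i(\epsilon,\cdot)$ at the endpoints, which tends to $0$. By (D3), the integrand has a pointwise limit in $[0,\infty]$. By Fatou's lemma and Fubini's theorem, this limit vanishes almost everywhere.
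\end{proof}

\section{A substitute for surjectivity}\label{sec:reg}

If $\M$ is surjective, then a vector $v$ can be recovered from $g=\M^*v$ as $(\M\M^*)^{-1}\M g$. We ask for such a recovery only when $v$ is a subgradient of $P$, and we let it depend on the primal variables.

\begin{definition}{\bf (Regular offset)}
The vector $b$ is \emph{regular} for $(P,F)$ if for every $R>0$ there are $\kappa,\rho>0$ and a bounded Lipschitz map $\Gamma:\R^n\times\R^m\times\R\times\R^n\to\R^m$ such that
\begin{equation}\label{reg}
\|v-\Gamma(x,y,P(y),g)\|\le\kappa\|\J(x)^*v-g\|
\end{equation}
whenever $v\in\hp P(y)$, $\max\{\|x\|,|P(y)|,\|g\|\}\le R$ and $\|F(x)+b-y\|\le\rho$.
\end{definition}

\begin{theorem}{\bf (Almost every offset is regular)}\label{thm:generic}
If $P$ and $F$ are definable, then every $b$ outside a definable null subset of $\R^m$ is regular.
\end{theorem}

\begin{proof}
Let $\Omega(b,R,\rho)$ be the set of triples $(x,y,v)$ with $v\in\hp P(y)$, $\|x\|\le R$, $|P(y)|\le R$ and $\|F(x)+b-y\|\le\rho$. For such a triple, write
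\[
q=(x,y,P(y)),\qquad u=\J(x)^*v,
\]
and use tildes for a second triple. Fix $R$. We first show that for almost every $b$ there are $\kappa,\rho>0$ such that
\begin{align}
\|v\|&\le\kappa(1+\|u\|),\label{onept}\\
\|v-\tilde v\|&\le\kappa\big(\|u-\tilde u\|+(1+\|u\|)\|q-\tilde q\|\big)\label{twopt}
\end{align}
for all triples in $\Omega(b,R,\rho)$.

\emph{Proof of \eqref{onept}.} Let $N_1$ be the definable set of $b$ for which no $\kappa,\rho$ give \eqref{onept}, and suppose that it has an interior point. For $(\epsilon,b)$ in a box, we can then select definably a triple in $\Omega(b,R,\epsilon)$ with
\begin{equation}\label{bad1}
\epsilon\|v\|>1+\|u\|.
\end{equation}
Apply Lemma~\ref{lem:der} to $q(\epsilon,b)$, and fix a point $b$ at which the derivatives converge. Let $w$ be a standard basis vector of $\R^m$, and let a dot denote the derivative with respect to $b$ in the direction $w$. The limit $q_0$ of $q$ satisfies $y_0-F(x_0)=b$ identically in $b$. Hence, as $\epsilon\downarrow0$,
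\begin{equation}\label{sigma}
\dot q=O(1),\qquad \sigma_w:=\dot y-\J(x)\dot x\to w.
\end{equation}
By \eqref{chain},
\begin{equation}\label{ident}
\la v,\sigma_w\ra=[P(y)]^{\textstyle\cdot}-\la u,\dot x\ra.
\end{equation}
The right side is $O(1+\|u\|)$, and the matrix with columns $\sigma_w$ tends to the identity. Thus $\|v\|=O(1+\|u\|)$, contrary to \eqref{bad1}. So $N_1$ is null.

\emph{Proof of \eqref{twopt}.} Let $N_2$ be the definable set of $b\notin N_1$ for which no $\kappa,\rho$ give \eqref{twopt}, and suppose that it has an interior point. For $(\epsilon,b)$ in a box, select definably two triples in $\Omega(b,R,\epsilon)$ and a number $\delta>\|q-\tilde q\|$ with
\begin{equation}\label{bad2}
\epsilon\|v-\tilde v\|>\|u-\tilde u\|+(1+\|u\|)\delta.
\end{equation}
For fixed $b$, \eqref{onept} gives $\|v-\tilde v\|=O(1+\|u\|+\|u-\tilde u\|)$, so \eqref{bad2} forces $\delta\to0$ as $\epsilon\downarrow0$. Since $\delta>0$, (D3) shows that $\delta(\cdot,b)$ is continuous and strictly increasing near $0$. We may therefore use $\delta$ as the parameter. All the selected objects become definable functions of $(\delta,b)$ on a box, and $\epsilon(\delta,b)\to0$ as $\delta\downarrow0$ for each $b$.

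Now apply Lemma~\ref{lem:der} to the map $(q,(\tilde q-q)/\delta)$, and fix a point $b$ at which the derivatives converge. As $\delta\downarrow0$, \eqref{sigma} holds. Since $\delta$ is held fixed when differentiating in $b$, we also have $\dot{\tilde q}-\dot q=O(\delta)$. Because $\J$ is locally Lipschitz, this gives $\tilde\sigma_w-\sigma_w=O(\delta)$. Subtracting the identities \eqref{ident} for the two triples, and using \eqref{onept} for the last term, we obtain
\[
\begin{split}
\la\tilde v-v,\tilde\sigma_w\ra&=[P(\tilde y)-P(y)]^{\textstyle\cdot}-\la\tilde u-u,\dot{\tilde x}\ra-\la u,\dot{\tilde x}-\dot x\ra-\la v,\tilde\sigma_w-\sigma_w\ra\\
&=O\big(\|u-\tilde u\|+(1+\|u\|)\delta\big).
\end{split}
\]
As $\tilde\sigma_w\to w$, the same bound holds for $\|v-\tilde v\|$. This contradicts \eqref{bad2}, so $N_2$ is null.

The set of $b$ that lie in $N_1\cup N_2$ for some $R$ is definable. It is null, because it suffices to consider integer $R$. Fix $b$ outside this set, fix $R$, and take $\kappa,\rho$ for which \eqref{onept} and \eqref{twopt} hold.

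\emph{Construction of $\Gamma$.} We may assume that $\Omega(b,R,\rho)$ is nonempty. Consider quadruples $(x,y,v,g)$ with $(x,y,v)\in\Omega(b,R,\rho)$ and $\|g\|\le R$, and put $\theta=\|u-g\|$. We have $\|u\|\le R+\theta$, and $\|q-\tilde q\|$ is bounded. So \eqref{twopt} yields a constant $\kappa_1$ with
\begin{equation}\label{rough}
\|v-\tilde v\|\le\kappa_1\big(\theta+\tilde\theta+\|(q,g)-(\tilde q,\tilde g)\|\big)
\end{equation}
for any two quadruples. As in McShane's extension formula, define
\[
\Gamma_j(\omega)=\inf\big\{\tilde v_j+\kappa_1\tilde\theta+\kappa_1\|\omega-(\tilde q,\tilde g)\|\big\},\qquad j=1,\ldots,m,
\]
where the infimum is over all quadruples. For any quadruple, \eqref{rough} gives $\Gamma_j(q,g)\ge v_j-\kappa_1\theta$, and using the quadruple itself in the infimum gives $\Gamma_j(q,g)\le v_j+\kappa_1\theta$. Hence $\Gamma$ is finite and Lipschitz, and it satisfies \eqref{reg} with the constant $\sqrt m\,\kappa_1$. To make $\Gamma$ bounded, compose it with the projection onto a ball that contains all the points $(q,g)$.
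\end{proof}

For a given $b$, regularity can often be checked directly.

\begin{example}\label{ex:check}
Suppose that for each $\bar x$ with $\bar y:=F(\bar x)+b\in{\rm cl\,dom}\,P$ there are a matrix $\Xi(y)$ and a vector $\nu(y)$, both Lipschitz near $\bar y$, with two properties. First, $\Xi(y)^*v=\nu(y)$ for all $y$ near $\bar y$ and $v\in\hp P(y)$. Second, the columns of $\J(\bar x)$ and $\Xi(\bar y)$ together span $\R^m$. Then $b$ is regular. Indeed, $\Gamma=(\J\J^*+\Xi\Xi^*)^{-1}(\J g+\Xi\nu)$ satisfies \eqref{reg} near $(\bar x,\bar y)$. Since \eqref{reg} is preserved by convex combinations, finitely many such maps can be glued by a Lipschitz partition of unity. Here are three cases.
\begin{enumerate}[{\rm (a)}]
\item If $\J$ is everywhere surjective, take $\Xi=0$. Every $b$ is regular, for every $P$.
\item Let $P$ be the $\ell_0$ penalty, the $\ell_{1/2}$ penalty or the indicator function of a sparsity constraint. Take as columns of $\Xi$ the basis vectors indexed by the support of $\bar y$. Then $b$ is regular if, at each $\bar x$ as above, the vanishing components of $F+b$ have linearly independent gradients.
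\item Let $P$ be the rank or the indicator function of a rank constraint. Take as columns the linear vector fields $Y\mapsto AY+YB$, along which $P$ is constant. Then $b$ is regular if $F+b$ is transversal to the manifolds of matrices of fixed rank.
\end{enumerate}
\end{example}

\section{Alternating direction method of multipliers}\label{sec:admm}

Introducing the constraint $y=F(x)+b$ in \eqref{P1} leads to the augmented Lagrangian
\[
L_\beta(x,y,z)=h(x)+P(y)-\la z,F(x)+b-y\ra+\frac\beta2\|F(x)+b-y\|^2.
\]
The method below uses a symmetric matrix $\H(x)$ to scale the $x$-update.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\begin{description}
\item {\bf Proximal ADMM with a damped dual step}
\item[Step 0.] Choose $(x^0,z^0)$, a penalty $\beta>0$ and a dual step-size $\alpha>0$. Put $t=0$.
\item[Step 1.] Compute
\begin{equation}\label{scheme}
\left\{
\begin{aligned}
y^{t+1}&\in\Argmin_y L_\beta(x^t,y,z^t),\\
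x^{t+1}&=x^t-[\beta\H(x^t)]^{-1}\nabla_xL_\beta(x^t,y^{t+1},z^t),\\
z^{t+1}&=z^t-\alpha\,(F(x^{t+1})+b-y^{t+1}).
\end{aligned}
\right.
\end{equation}
\item[Step 2.] Increase $t$ by one and repeat Step 1.
\end{description}}}
\medskip

All our results hold for every choice of the minimizer $y^{t+1}$. We work under the following assumption.

\begin{assumption}\label{ass}
\begin{enumerate}[{\rm (i)}]
\item The functions $h$ and $P$ are bounded below, and for every $\ell$ the set $\{(x,y):h(x)+P(y)\le\ell,\ \|F(x)-y\|\le\ell\}$ is bounded.
\item The map $\H$ is continuously differentiable, and $\H(x)\succ\J(x)^*\J(x)$ for all $x$.
\item The offset $b$ is regular for $(P,F)$.
\end{enumerate}
\end{assumption}

\begin{remark}{\bf (Comments on Assumption~\ref{ass})}
The sets in (i) are bounded if $h$ is coercive, or if $P$ is coercive and $F$ is an injective linear map. When $F=\M$ is linear, $\H=\M^*\M+\G$ with $\G\succ0$, and $\alpha=\beta$, the scheme \eqref{scheme} is the proximal ADMM of \cite{LP} with the Bregman kernel $\phi(x)=\frac\beta2\la x,\G x\ra-h(x)$. If $\H(x)$ is a multiple of the identity, no linear system has to be solved. By Theorem~\ref{thm:generic}, (iii) holds for almost every $b$ when $P$ and $F$ are definable.
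\end{remark}

We first record some relations satisfied by one iteration. Put $\tau=\alpha/\beta$ and
\[
E(s)=\min_y\Big\{P(y)+\frac\beta2\|y-s\|^2\Big\}.
\]
For a pair $(x,z)$, write $s=F(x)+b-z/\beta$ and
\[
\psi(x,z)=E(s)-\frac{\|z\|^2}{2\beta},\qquad \cL(x,z)=\min_yL_\beta(x,y,z)=h(x)+\psi(x,z).
\]
Taking $y=F(x)+b$ shows that $\cL(x,z)\le f(x)$. Let $(y,x^+,z^+)$ be produced from $(x,z)$ by \eqref{scheme}, and set
\[
p=F(x)+b-y,\qquad v=\beta p-z=\beta(s-y),\qquad d=x^+-x,\qquad \Delta=F(x^+)-F(x).
\]
The $y$-update is equivalent to
\begin{equation}\label{prox}
P(y')\ge P(y)+\la v,y'-y\ra-\frac\beta2\|y'-y\|^2\quad\mbox{for all }y',
\end{equation}
which implies $v\in\hp P(y)$. The other two updates read
\begin{equation}\label{upd}
\nabla h(x)+\J(x)^*v=-\beta\H(x)d,\qquad z^+=z-\alpha(p+\Delta).
\end{equation}
We write $p^t,v^t,d^t$ for these quantities at $(x^t,z^t)$, so that $v^t\in\hp P(y^{t+1})$.

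A starting point is called \emph{$\ell$-admissible} if $\|z^0\|\le\ell$ and $\cL(x^0,z^0)\le\ell$. If $f(x^0)<\ell$ and $\|z^0\|<\ell$, then a whole neighborhood of $(x^0,z^0)$ is $\ell$-admissible. In particular, when $P$ is finite valued, every starting point is admissible for some $\ell$ independent of $\beta$.

\begin{theorem}{\bf (Boundedness, complexity and subsequential convergence)}\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and let $\ell>0$. There are constants $C_0,C_1\ge1$ such that, whenever
\begin{equation}\label{range}
C_0\le\alpha\le\beta/C_0,
\end{equation}
every sequence generated by \eqref{scheme} from an $\ell$-admissible point has the following properties.
\begin{enumerate}[{\rm (i)}]
\item The sequence is bounded, and
\begin{equation}\label{sum}
\sum_{t=0}^\infty\Big(\frac1\beta\|\nabla h(x^t)+\J(x^t)^*v^t\|^2+\alpha\|F(x^t)+b-y^{t+1}\|^2\Big)\le C_1.
\end{equation}
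In particular, $(x^t,y^{t+1},v^t)$ is an $\epsilon$-KKT triple for some $t\le C_1\beta\epsilon^{-2}$.
\item If $(x^*,z^*)$ is a cluster point of $\{(x^t,z^t)\}$, then $(x^*,F(x^*)+b,-z^*)$ is a KKT triple that satisfies \eqref{prox}, and $f(x^*)\le f(x^0)+C_1/\beta$.
\end{enumerate}
\end{theorem}

The proof uses a merit function built from $\Gamma$. By adding constants to $h$ and $P$ and enlarging $\ell$, we may assume that $h,P\ge0$. The set
\[
K=\{(x,y):\ h(x)+P(y)\le\ell+3,\ \|F(x)+b-y\|\le1\}
\]
is bounded. Choose $R\ge\ell+3$ so that $\|x\|\le R$ and $\|\nabla h(x)\|\le R$ on $K$. Let $\kappa,\rho,\Gamma$ correspond to $R$, and let $B=\sup\|\Gamma\|$. Define
\[
e(x,z)=z+\Gamma\big(x,F(x)+b,\psi(x,z),-\nabla h(x)\big),\qquad \Phi(x,z)=\cL(x,z)+\frac{20}\beta\|e(x,z)\|^2.
\]
Thus $e$ measures how far $-z$ is from the multiplier predicted by $\Gamma$. In the next lemma and its proof, $C$ and $\mu$ denote positive constants that depend only on the problem, $\H$ and $\ell$. They never depend on $\alpha$, $\beta$ or $(x,z)$.

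\begin{lemma}\label{lem:desc}
If $C_0$ is large enough, \eqref{range} holds and $\Phi(x,z)\le\ell+2$, then $\Phi(x,z)\ge-1$,
\begin{equation}\label{apriori}
(x,y)\in K,\qquad \|v\|+\|z\|\le C\sqrt\beta,\qquad \|e\|\le C\beta(\|p\|+\|d\|),
\end{equation}
where $e=e(x,z)$, and
\begin{equation}\label{descent}
\Phi(x^+,z^+)\le\Phi(x,z)-\mu\Big(\beta\|d\|^2+\alpha\|p\|^2+\frac\tau\beta\|e\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{range}, we have $\beta\ge C_0^2$, $\tau\le1/C_0$ and $1/\alpha\le1/C_0$. We increase $C_0$ finitely many times in what follows.

We begin with the bounds. For $\beta\ge B^2$ we have $\|z\|^2/(2\beta)\le\|e\|^2/\beta+1$. Since $E(s)=P(y)+\|v\|^2/(2\beta)$, it follows that
\[
0\le h(x)+P(y)+\frac{\|v\|^2}{2\beta}+\frac{19}\beta\|e\|^2\le\Phi(x,z)+1\le\ell+3.
\]
Hence $E(s)\le C$, $\|v\|+\|z\|\le C\sqrt\beta$, and $\|p\|=\|v+z\|/\beta\le C\beta^{-1/2}\le\min\{1,\rho\}$. In particular, $(x,y)\in K$. By \eqref{upd}, $\|d\|\le C\beta^{-1/2}\le1$. So $x$ and $x^+$ lie in the ball of radius $R+1$. On this ball, $F$, $\J$ and $\nabla h$ are Lipschitz, and $\H-\J^*\J\succeq\lambda\I$ for some $\lambda>0$.

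Next we compare $e$ with the residual $p$. By \eqref{reg} with $g=-\nabla h(x)$ and by \eqref{upd},
\[
\|v-\Gamma(x,y,P(y),-\nabla h(x))\|\le C\beta\|d\|.
\]
Also $|\psi(x,z)-P(y)|=|\frac\beta2\|p\|^2-\la z,p\ra|\le C\sqrt\beta\|p\|$. Since $\beta p-e=v-\Gamma(x,y+p,\psi(x,z),-\nabla h(x))$ and $\Gamma$ is Lipschitz, we get
\[
\|\beta p-e\|\le C\beta\|d\|+C\sqrt\beta\|p\|.
\]
This completes the proof of \eqref{apriori}. Substituting $\sqrt\beta\|p\|\le\beta^{-1/2}(\|e\|+\|\beta p-e\|)$ and absorbing the last term on the left gives
\begin{equation}\label{ep}
\|\beta p-e\|\le C\beta\|d\|+C\beta^{-1/2}\|e\|,\qquad \beta\|p\|\le2\|e\|+C\beta\|d\|.
\end{equation}

We now show that $e$ contracts, up to a multiple of the primal step. A superscript $+$ denotes evaluation at $(x^+,z^+)$. We have $s^+-s=\Delta+\tau(p+\Delta)$, so
\[
\|s^+-s\|+\frac1\beta\|z^+-z\|\le C(\|d\|+\tau\|p\|)\le C\beta^{-1/2}.
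\]
The function $\sqrt E$ is Lipschitz with constant $\sqrt{\beta/2}$, being the infimum of the functions $(P(y')+\frac\beta2\|y'-\cdot\|^2)^{1/2}$. Thus $E(s^+)\le C$ and $|E(s^+)-E(s)|\le C\sqrt\beta\|s^+-s\|$. Likewise $\|z^+\|\le C\sqrt\beta$, so $|\,\|z^+\|^2-\|z\|^2|/(2\beta)\le C\beta^{-1/2}\|z^+-z\|$. Therefore
\[
|\psi^+-\psi|\le C\sqrt\beta(\|d\|+\tau\|p\|).
\]
Using \eqref{upd}, the Lipschitz continuity of $\Gamma$, the identity $e-\alpha p=(1-\tau)e-\tau(\beta p-e)$ and then \eqref{ep}, we obtain
\[
\begin{split}
\|e^+\|&\le\|e-\alpha p\|+C\alpha\|d\|+C\sqrt\beta(\|d\|+\tau\|p\|)\\
&\le(1-\tau+C\tau\beta^{-1/2})\|e\|+C(\alpha+\sqrt\beta)\|d\|\ \le\ \Big(1-\frac\tau2\Big)\|e\|+C(\alpha+\sqrt\beta)\|d\|.
\end{split}
\]
By convexity of the square and the identity $(\alpha^2+\beta)/\tau=\beta^2(\tau+1/\alpha)$,
\begin{equation}\label{term1}
\|e^+\|^2\le\Big(1-\frac\tau2\Big)\|e\|^2+C\beta^2\Big(\tau+\frac1\alpha\Big)\|d\|^2.
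\end{equation}

It remains to follow the augmented Lagrangian. Since $\|\Delta-\J(x)d\|\le C\|d\|^2$, \eqref{upd} gives
\begin{equation}\label{term2}
\begin{split}
L_\beta(x^+,y,z)-L_\beta(x,y,z)&=h(x^+)-h(x)+\la v,\Delta\ra+\frac\beta2\|\Delta\|^2\\
&\le-\beta\la d,\H(x)d\ra+\frac\beta2\|\J(x)d\|^2+C(1+\|v\|+\beta\|d\|)\|d\|^2\\
&\le(-\lambda\beta+C\sqrt\beta)\|d\|^2.
\end{split}
\end{equation}
By \eqref{ep},
\begin{equation}\label{term3}
L_\beta(x^+,y,z^+)-L_\beta(x^+,y,z)=\alpha\|p+\Delta\|^2\le\frac{8\tau}\beta\|e\|^2+C\tau\beta\|d\|^2.
\end{equation}
Now $\cL(x,z)=L_\beta(x,y,z)$ and $\cL(x^+,z^+)\le L_\beta(x^+,y,z^+)$. Adding \eqref{term2}, \eqref{term3} and $20/\beta$ times \eqref{term1} therefore yields
\[
\Phi(x^+,z^+)-\Phi(x,z)\le-\frac{2\tau}\beta\|e\|^2-\Big(\lambda-C\Big(\beta^{-1/2}+\tau+\frac1\alpha\Big)\Big)\beta\|d\|^2.
\]
For large $C_0$, the coefficient of $\beta\|d\|^2$ is at most $-\lambda/2$. Finally, \eqref{ep} gives $\alpha\|p\|^2\le8\tau\|e\|^2/\beta+C\beta\|d\|^2$, and \eqref{descent} follows.
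\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Phi_t=\Phi(x^t,z^t)$ and $e^t=e(x^t,z^t)$. Admissibility gives
\begin{equation}\label{start}
\Phi_0\le\cL(x^0,z^0)+20(\ell+B)^2/\beta\le\ell+1
\end{equation}
when $C_0$ is large. By induction, Lemma~\ref{lem:desc} applies at every iteration, and $\Phi_t$ decreases to a limit $\Phi^*\ge-1$. Boundedness follows from \eqref{apriori}. Summing \eqref{descent} and using \eqref{upd} gives \eqref{sum}. A triple that is not $\epsilon$-KKT contributes more than $\epsilon^2/\beta$ to this sum, which proves (i).

Summing \eqref{descent} also shows that $d^t,p^t,e^t\to0$. Along a subsequence converging to $(x^*,z^*)$, we thus have $y^{t+1}\to y^*:=F(x^*)+b$ and $v^t\to-z^*$. Lower semicontinuity and \eqref{prox} with $y'=y^*$ show that $P(y^{t+1})\to P(y^*)<\infty$ along this subsequence. Passing to the limit in \eqref{prox} and \eqref{upd} gives the KKT triple. Moreover, $\Phi^*=f(x^*)$, so the last claim follows from \eqref{start}.
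\end{proof}

\begin{remark}{\bf (Choice of the parameters)}
The constant $C_0$ is not known in practice, but the complexity bound can be attained without it. Fix $x^0\in{\rm dom}\,f$. For $j=1,2,\ldots$, run \eqref{scheme} from $(x^0,0)$ with $\alpha=2^j$ and $\beta=4^j$, and abandon the run as soon as a partial sum of \eqref{sum} exceeds $j$. By Theorem~\ref{thm:main}, only finitely many runs are abandoned. Within $j4^j\epsilon^{-2}+1$ iterations, the $j$th run either is abandoned or finds an $\epsilon$-KKT triple. The total number of iterations is again $O(\epsilon^{-2})$.
\end{remark}

With \eqref{descent} in hand, the usual Kurdyka--{\L}ojasiewicz argument gives convergence of the whole sequence.

\begin{theorem}{\bf (Convergence of the whole sequence)}\label{thm:whole}
In the setting of Theorem~\ref{thm:main}, suppose also that $h$, $F$ and $P$ are definable. Then
\[
\sum_{t=1}^\infty\big(\|x^{t+1}-x^t\|+\|y^{t+1}-y^t\|+\|z^{t+1}-z^t\|\big)<\infty,
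\]
and $(x^t,y^t,-z^t)$ converges to a KKT triple.
\end{theorem}

\begin{proof}
From now on, constants may depend on $\alpha$ and $\beta$. Put $a_t=\|d^t\|+\|p^t\|+\|e^t\|$. By \eqref{upd} and the identity $y^{t+1}=F(x^t)+b-p^t$, it suffices to show that $\sum_ta_t<\infty$. By \eqref{descent}, $\Phi_t-\Phi_{t+1}\ge\mu a_t^2$. If $\Phi_t=\Phi^*$ for some $t$, then $a_t$ vanishes from that index on. So assume that $\Phi_t>\Phi^*$ for all $t$.

Consider the definable function $\K(x,y,z,\omega)=L_\beta(x,y,z)+\omega^2$ at the points $\zeta^t=(x^t,y^{t+1},z^t,\omega_t)$, where $\omega_t=\sqrt{20/\beta}\,\|e^t\|$. We have $\K(\zeta^t)=\Phi_t$ and
\[
\big(-\beta\H(x^t)d^t,\ 0,\ -p^t,\ 2\omega_t\big)\in\hp\K(\zeta^t).
\]
This subgradient has norm at most $Ca_t$. By the proof of Theorem~\ref{thm:main}, $\K$ equals $\Phi^*$ on the compact set of cluster points of $\{\zeta^t\}$. Hence (D4) and the concavity of $\varphi$ give, for large $t$,
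\[
\varphi(\Phi_t-\Phi^*)-\varphi(\Phi_{t+1}-\Phi^*)\ge\varphi'(\Phi_t-\Phi^*)\,\mu a_t^2\ge\frac\mu Ca_t.
\]
Summing over $t$ completes the proof.
\end{proof}

We next determine the rate of convergence and the nature of the limit. For this we let a linear term in $h$ vary together with $b$.

\begin{theorem}{\bf (Linear convergence to local minimizers)}\label{thm:min}
Let $h_0$ be twice continuously differentiable, and let $h_0$, $F$, $P$ and $\H$ be definable. There is a definable null set $N\subseteq\R^m\times\R^n$ with the following property. Suppose that $(b,c)\notin N$ and that Assumption~\ref{ass}(i)--(ii) holds with $h=h_0-\la c,\cdot\ra$. Then for every $\ell>0$ there is $C_0$ such that, under \eqref{range}:
\begin{enumerate}[{\rm (i)}]
\item Every sequence generated from an $\ell$-admissible point converges $R$-linearly.
\item For each $\beta$, for all but finitely many $\alpha$, and for almost every $\ell$-admissible starting point, the limit $x^*$ of $\{x^t\}$ is a local minimizer of \eqref{P1}. More precisely, there is $\mu>0$ with $f(x)\ge f(x^*)+\mu\|x-x^*\|^2$ for all $x$ near $x^*$.
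\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The set $N$.} Partition ${\rm dom}\,P$ into finitely many definable $C^2$ manifolds $S$ on which $P$ is $C^2$. For each $S$, let
\[
\Lambda_S=\{(y,P(y),v):\ y\in S,\ \la v,w\ra=D(P|_S)(y)w\ \mbox{ for all }w\in T_yS\}.
\]
These are disjoint definable $C^1$ manifolds of dimension $m$. By \eqref{chain}, their union contains $(y,P(y),v)$ whenever $v\in\hp P(y)$. Differentiating the defining equations in a chart of $S$ shows that the tangent vectors $(\dot y,\dot r,\dot v)$ at a point $(y,r,v)$ of $\Lambda_S$ satisfy
\begin{equation}\label{tangent}
\dot y\in T_yS,\qquad \dot r=\la v,\dot y\ra,\qquad {\rm Proj}_{T_yS}\,\dot v=Q\dot y,
\end{equation}
where $Q$ is a linear self-map of $T_yS$ that depends on the point. Define
\[
\Theta(x,y,r,v)=\big(y-F(x),\ \nabla h_0(x)+\J(x)^*v\big).
\]
Let $N$ consist of the pairs $(b,c)$ with $b$ in the exceptional set of Theorem~\ref{thm:generic}, the images under $\Theta$ of the sets $\R^n\times({\rm cl}\,\Lambda_S\setminus\Lambda_S)$, and the critical values of the restrictions of $\Theta$ to the manifolds $\R^n\times\Lambda_S$. It is definable, and it is null by (D2) and Sard's theorem for $C^1$ maps between manifolds of equal dimension.

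Fix $(b,c)\notin N$, so that Theorems~\ref{thm:main} and \ref{thm:whole} apply. Let $(\bar x,\bar y,\bar v)$ be a KKT triple with $\bar y\in S$, and put $\bar w=(\bar y,P(\bar y),\bar v)$. Then $\Theta(\bar x,\bar w)=(b,c)$. Hence $\bar w$ is not in the closure of any other $\Lambda_{S'}$, and the restriction of $\Theta$ to $\R^n\times\Lambda_S$ is a local diffeomorphism at $(\bar x,\bar w)$. By (D2), there are only finitely many KKT triples. Choose $\bar\beta$ larger than all the corresponding norms $\|Q\|$, and so large that each KKT triple satisfying \eqref{prox} for some $\beta$ satisfies it for $\bar\beta$. We require $C_0^2>\bar\beta$, so that $\beta>\bar\beta$.

\emph{The iteration is smooth near a limit.} Let $\bar\xi=(\bar x,\bar z)$ be the limit of $\xi^t=(x^t,z^t)$ for some $\ell$-admissible starting point. Let $(\bar x,\bar y,\bar v)$ be its KKT triple, and put $\bar s=\bar y+\bar v/\beta$. Since $\beta>\bar\beta$, the point $\bar y$ is the only minimizer in the definition of $E(\bar s)$. By lower semicontinuity of $P$ and continuity of $E$, any minimizers $y$ for $E(s)$ therefore satisfy $(y,P(y),\beta(s-y))\to\bar w$ as $s\to\bar s$. For $s$ near $\bar s$, these points must lie in $\Lambda_S$.

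By \eqref{tangent} and $\beta>\|Q\|$, the map $(y,r,v)\mapsto y+v/\beta$ on $\Lambda_S$ has an injective derivative at $\bar w$, so it is a local diffeomorphism. It follows that near $\bar s$ the minimizer is unique, and $s\mapsto(y,P(y),v)$ is the $C^1$ local inverse of this map. Thus $\nabla E(s)=v$, the function $\cL$ is $C^2$ near $\bar\xi$, and \eqref{scheme} is a $C^1$ map $\xi\mapsto T(\xi)$ there, with $T(\bar\xi)=\bar\xi$. Moreover,
\[
(\nabla_z\cL,\nabla_x\cL)=(-p,-\beta\H(x)d)=\Theta(x,y,P(y),v)-(b,c).
\]
This is a composition of local diffeomorphisms, so $\nabla^2\cL(\bar\xi)$ is nonsingular. Hence $\|p\|+\|d\|$ is bounded above and below by positive multiples of $\|\xi-\bar\xi\|$ near $\bar\xi$.

Since $\Phi$ is continuous and $\Phi(\bar\xi)=f(\bar x)\le\ell+1$, Lemma~\ref{lem:desc} applies in a neighborhood of $\bar\xi$. From \eqref{apriori} and \eqref{descent}, we obtain $0<\mu_1<\mu_2$ such that, for $\xi$ near $\bar\xi$,
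\begin{equation}\label{local}
\Phi(\xi)-\Phi(T(\xi))\ge\mu_1\|\xi-\bar\xi\|^2,\qquad |\Phi(\xi)-f(\bar x)|\le\mu_2\|\xi-\bar\xi\|^2.
\end{equation}
For large $t$, this gives $\Phi_{t+1}-f(\bar x)\le(1-\mu_1/\mu_2)(\Phi_t-f(\bar x))$ and $\mu_1\|\xi^t-\bar\xi\|^2\le\Phi_t-f(\bar x)$. This proves (i).

\emph{A limit is either a local minimizer or unstable.} Let $A=DT(\bar\xi)$. We claim that $A$ has no eigenvalue of modulus one. Otherwise, there would be a real vector $w$ with $\|A^tw\|$ bounded above and away from zero. For fixed $k$ and $t\le k$, we have $T^t(\bar\xi+\epsilon w)=\bar\xi+\epsilon A^tw+o(\epsilon)$. Summing the first inequality of \eqref{local} along this orbit, using the second and letting $\epsilon\to0$, we get
\[
\mu_1\sum_{t<k}\|A^tw\|^2\le\mu_2\big(\|w\|^2+\|A^kw\|^2\big),
\]
which is false for large $k$.

Suppose first that $A$ has spectral radius less than one. Then orbits starting near $\bar\xi$ stay near it and converge to it, so \eqref{local} gives $\Phi(\xi)\ge f(\bar x)+\mu_1\|\xi-\bar\xi\|^2$ near $\bar\xi$. We have $e(\bar\xi)=0$, and $\nabla_z\psi=-p$ tends to $0$ as $\xi\to\bar\xi$. So for $x$ near $\bar x$, the map $z\mapsto z-e(x,z)$ is a contraction of a small ball about $\bar z$ into itself. Its fixed point $z(x)$ satisfies $e(x,z(x))=0$, and hence
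\[
f(x)\ge\cL(x,z(x))=\Phi(x,z(x))\ge f(\bar x)+\mu_1\|x-\bar x\|^2.
\]

Suppose next that $A$ has an eigenvalue of modulus greater than one. Split the space into the stable and unstable subspaces of $A$, with norms in which $A$ contracts the first and expands the second. On a small ball $V$ about $\bar\xi$, the map $T-A$ has an arbitrarily small Lipschitz constant. Consider the difference of two orbits that stay in $V$. If its unstable component is initially larger than its stable component, then it remains so and grows geometrically, which is impossible. Hence the set of points whose orbits stay in $V$ lies in a Lipschitz graph over the stable subspace, and is null. Let $\Sigma$ be the union of these null sets over the finitely many limits of this second kind.

\emph{Almost no orbit reaches $\Sigma$.} Outside a closed definable null set of $s$, the function $E$ is $C^2$. At such an $s$, any minimizer $y$ gives a quadratic function $P(y)+\frac\beta2\|y-\cdot\|^2$ that touches $E$ from above. So $y=s-\nabla E(s)/\beta$ is unique, and $\nabla^2E(s)\preceq\beta\I$. Let $W$ be the open definable set of $(x,z)$ such that $E$ is $C^2$ near $s$, $\|x\|<R+1$ and $\|\nabla E(s)\|<2C\sqrt\beta$, with $C$ as in \eqref{apriori}. Since $(x,z)\mapsto s$ is a submersion, $W$ contains almost every point of $\{\Phi\le\ell+2\}$.

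On $W$, the iteration is the $C^1$ map $T_\alpha(x,z)=(x+d,\,z-\alpha(p+\Delta))$, where $d$, $p$ and $\Delta$ do not depend on $\alpha$. Thus $\det DT_\alpha(x,z)$ is a polynomial in $\alpha$. At $\alpha=0$ it equals $\det(\I+D_xd)$. Differentiating $d=-[\beta\H(x)]^{-1}(\nabla h(x)+\J(x)^*\nabla E(s))$ gives
\[
\H(x)(\I+D_xd)=\H(x)-\frac1\beta\J(x)^*\nabla^2E(s)\J(x)+O(\beta^{-1/2}),
\]
where the implied constant is uniform on $W$ and independent of $\beta$. For large $C_0$, the symmetric part of the right side is at least $\frac\lambda2\I$. So the polynomial is not identically zero.

By Fubini's theorem, the set $\{\xi\in W:\det DT_\alpha(\xi)=0\}$ is null for almost every $\alpha$. The remaining values of $\alpha$ form a definable null subset of $\R$, which is finite. For every other $\alpha$, the iteration is a local diffeomorphism at almost every point of the invariant set $\{\Phi\le\ell+2\}$. The points of this set that can be mapped in one step into a given null set therefore form a null set. By induction, the starting points from which some iterate can lie in $\Sigma$ form a null set. Every sequence with a limit of the second kind eventually enters $\Sigma$, and (ii) follows.
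\end{proof}

We close this section with two examples. The first shows that the upper bound on $\alpha$ in \eqref{range} cannot be removed, even for generic data, and that no ratio $\alpha/\beta\in(0,1]$ works for all problems.

\begin{example}{\bf (A stable cycle when the dual step is too long)}\label{ex:cycle}
Fix $\tau\in(0,1]$, and choose $k\ge1$ with $1/(1+k^2)<2\tau/(2+\tau)$. For $\tau=1$ we can take $k=1$. Let $n=2$, $m=4$, $b=0$,
\[
h(x)=\tfrac12\|x-a\|^2,\qquad a=(1,1),\qquad F(x)=(x,kx),
\]
and let $P$ be the indicator function of $\{y:y_1y_2=0\}$. The problem is to project $a$ onto the vectors with at most one nonzero entry, and its stationary points are $(1,0)$ and $(0,1)$. Every offset is regular, by the criterion of Example~\ref{ex:check}. Take $\alpha=\tau\beta$ and $\H=\eta^{-1}\I$ with $0<\eta\le1/(1+k^2)$.

In the variables $X=\beta x$ and $Z=(z_1,z_2)$, the scheme becomes
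\[
X^+=X+\eta(a-X/\beta-V),\qquad Z^+=(1-\tau)Z-\tau(V+X^+-X).
\]
Here $V_j=X_j-Z_j$ for the index $j$ with the smaller $|X_j-Z_j|$, which we call pinned, and $V_i=0$ for the other index, which we call free. The remaining multipliers satisfy $(z_3,z_4)^+=(1-\tau)(z_3,z_4)-\tau k(X^+-X)$ and do not affect $(X,Z)$.

Drop the term $X/\beta$ for the moment, and let one coordinate be pinned and free alternately. Over one period, $(X_j,Z_j)$ undergoes an affine map with linear part
\[
\begin{pmatrix}1&0\\0&1-\tau\end{pmatrix}\begin{pmatrix}1-\eta&\eta\\-\tau(1-\eta)&1-\tau\eta\end{pmatrix}.
\]
This matrix has determinant $(1-\tau)(1-\eta)\in[0,1)$ and nonnegative trace, and $1+\det-{\rm trace}=\eta\tau(2-\tau)>0$. So its spectral radius is less than one. On the resulting periodic orbit, $X_j-Z_j$ equals $2$ before the pinned step, and equals
\[
2-\eta+\frac{2\tau(1-\eta)}{2-\tau}>2
\]
before the free step. The inequality holds because $\eta<2\tau/(2+\tau)$. Running the two coordinates in opposite phases thus obeys the pinning rule strictly, and gives an attracting cycle of length two.

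Such a cycle persists under small changes of the coefficients. It therefore exists for all large $\beta$. Along it, $x=O(1/\beta)$, while $z$ and $\cL$ are bounded uniformly in $\beta$. So for some $\ell$ independent of $\beta$, an open set of $\ell$-admissible points is attracted to a cycle that is far from both stationary points. The cycle also survives small changes of $(b,c)$, since after a translation of $x$ these only change $a$. The classical ADMM with exact minimization in $x$ is the case $\tau=1$ and $\eta^{-1}=1+k^2+1/\beta$, so it fails in the same way.
\end{example}

The second example shows that some offsets have to be excluded.

\begin{example}{\bf (Divergence for an exceptional offset)}\label{ex:nob}
Let $n=1$, $h(x)=x^2$, $F(x)=(x,x)$, $b=0$ and $P(y)=2|y_1|-\min\{|y_2|,1\}$. The unique minimizer of $f$ is $0$. There is no KKT triple. Indeed, $\hp P(0,0)$ is empty, and for $x\ne0$ every $v\in\hp P(x,x)$ satisfies ${\rm sign}(x)(2x+v_1+v_2)>1$. If $\{(x^t,z^t)\}$ converged, then $d^t,p^t\to0$, and passing to the limit in \eqref{prox} and \eqref{upd} would produce a KKT triple. Hence the sequence fails to converge for all $\alpha,\beta>0$ and all starting points.
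\end{example}

\section{Conclusion and future directions}\label{sec:con}

For definable composite problems, the estimate \eqref{reg} can replace surjectivity in the analysis of the ADMM, and it holds for almost every offset. A damped dual step turns this estimate into a descent inequality. The result is a splitting method with constant parameters that, for generic data and starting points, converges linearly to a local minimizer without any regularity assumption on $P$ beyond closedness and definability.

Two questions remain. The proof of Theorem~\ref{thm:generic} is not quantitative, and it would be useful to bound $\kappa$ and $\rho$ in terms of the distance from $b$ to the exceptional set. Also, some structured models have nonunique multipliers and so are not regular. Gradient sparsity on a two-dimensional grid with $b=0$ is one of them. Example~\ref{ex:nob} rules out a theorem for all such models, but it leaves room for results on particular functions such as the $\ell_0$ and $\ell_{1/2}$ penalties.

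\end{document}
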